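\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The second moment along a thin coset]{The second moment of Dirichlet
$L$-functions along a thin coset, via the root number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two asymptotic formulas of Garcia and Young for
the second moment of $L(1/2,\chi\psi)$, where $\psi$ has conductor $q$ and
$\chi$ runs over the even characters modulo a divisor $d$ of $q$. Averaging the
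root number turns the moment into a single sum involving the divisor function.
One term of this sum is the secondary main term, and one contour shift handles
all the others. The same argument covers both ranges of $d$. When $q\mid d^2$,
it also lowers the error term from $dq^{-1/8+\varepsilon}$ to
$d^{1/4}q^{1/4+\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

Averaging over a coset of Dirichlet characters is the $q$-aspect counterpart of
integrating the zeta function over a short interval. Short mean squares of
$\zeta(1/2+it)$ underlie Heath-Brown's twelfth moment bound \cite{HB12}, and
second moments along cosets play that role in the work of Nunes \cite{N} and of
Mili\'cevi\'c and White \cite{MW}. A fourth moment along cosets led Petrow and
Young \cite{PY} to the Weyl bound for all Dirichlet $L$-functions.

Those applications need only upper bounds. For the full group of characters
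modulo $q$, the second moment has a complete asymptotic expansion, due to
Heath-Brown \cite{HBseries}. Garcia and Young \cite{GY} obtained asymptotic
formulas along cosets, and found in them an unexpected secondary main term. The
purpose of this paper is to prove their formulas more simply.

We first fix notation. Put $e(x)=e^{2\pi ix}$ and $e_r(x)=e(x/r)$, and let
$\sigma_0$ be the divisor function. As in \cite{GY}, $d\prec q$ means that
$1\le\nu_p(d)<\nu_p(q)$ for every prime $p\mid dq$. Throughout, $\psi$ is an
even primitive character modulo $q>1$, and
\begin{equation}\label{hyp}
 d\prec q,\qquad\text{and either $q\mid d^2$, or $q$ is odd and $q\mid d^3$.}
\end{equation}
Set
\[
 r=q/d,\qquad \delta=(d,r),\qquad
 c=\begin{cases}0,& q\mid d^2,\\ d(r+1)/2,&\text{otherwise.}\end{cases}
\]
Then $q$, $d$, $r$ and $\delta$ have the same prime factors, and
\begin{equation}\label{c}
 d\mid c,\qquad 2c\equiv d\Mod r,\qquad c^2\equiv cd\equiv0\Mod r.
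\end{equation}
By Lemma \ref{postnikov} below, there is a unique class $a=a_\psi$ modulo $r$
such that
\begin{equation}\label{a}
 \psi(1+dx)=e_r\big(a(x-cx^2)\big)\qquad(x\in\BZ),
\end{equation}
and $(a,r)=1$. We take $|a|\le r/2$, and choose $b\equiv a\Mod\delta$ with
$|b|\le\delta/2$. Neither $a$ nor $b$ is zero. The moment and its diagonal main
term are
\begin{align*}
 \CM&=\sum_{\substack{\chi\Mod d\\ \chi\text{ even}}}|L(1/2,\chi\psi)|^2,\\
 \CD&=\frac{\varphi(d)}2\frac{\varphi(q)}q
 \Big(\log q+2\gamma_0+\frac{\Gamma'}{\Gamma}(1/4)-\log\pi+2\theta(q)\Big),
\end{align*}
where $\gamma_0$ is Euler's constant and
$\theta(q)=\sum_{p\mid q}\frac{\log p}{p-1}$.

\begin{theorem}\label{main1}
If $d\prec q$ and $q\mid d^2$, then
\[
 \CM=\CD+\CA+O_\varepsilon(d^{1/4}q^{1/4+\varepsilon}),\qquad
 \CA=\frac{\varphi(d)}d\sqrt q\;\frac{\sigma_0(|a|)}{\sqrt{|a|}}.
\]
\end{theorem}

Remarks. This contains \cite[Theorem 1.1]{GY}, whose error term is
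$O(dq^{-1/8+\varepsilon})$, because $q\le d^2$ is equivalent to
$(dq)^{1/4}\le dq^{-1/8}$. That error term absorbs $\CA$ once $d\ge q^{5/8}$.
Here, if $a=1$, the term $\CA$ remains visible for $d\le q^{1-\kappa}$, with any
fixed $\kappa>0$.

\begin{theorem}\label{main2}
If $q$ is odd, $d^2\mid q$ and $q\mid d^3$, then
\[
 \CM=\CD+\CA'+O_\varepsilon(d^{-1/4}q^{1/2+\varepsilon}),
\]
where, with $\overline{2a}$ an inverse of $2a$ modulo $q$,
\[
 \CA'=\Big(\frac{2a}q\Big)\varphi(d)\frac{\sigma_0(|b|)}{\sqrt{|b|}}\times
 \begin{cases}
 \cos\big(2\pi\,\overline{2a}(a-b)^2/q\big),&q\equiv1\Mod4,\\[2pt]
 \sin\big(2\pi\,\overline{2a}(a-b)^2/q\big),&q\equiv3\Mod4.
 \end{cases}
\]
\end{theorem}

Remarks. This is \cite[Theorem 1.2]{GY} without its hypothesis $(q,3)=1$. The
modulus is odd there too, as the definitions of $a$ and $\CA'$ require.

Both theorems are special cases of the next one, which also supplies, for odd
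$q$, the hybrid statement suggested in \cite[Section 1]{GY}. Define the
$r$-periodic function
\begin{equation}\label{K}
 K(n)=\sum_{u\Mod r}\overline\psi(1+du)e_r(nu)
 =\sum_{u\Mod r}e_r\big((n-a)u+acu^2\big).
\end{equation}

\begin{theorem}\label{main3}
Under the hypothesis \eqref{hyp},
\[
 \CM=\CD+\frac{\varphi(d)}{\sqrt q}\frac{\sigma_0(|b|)}{\sqrt{|b|}}\re K(b)
 +O_\varepsilon(\delta^{-1/4}q^{1/2+\varepsilon}).
\]
\end{theorem}

The proof in \cite{GY} starts from a sum of $\psi(m)\overline\psi(n)$ over
$m\equiv\pm n\Mod d$, and splits the off-diagonal terms into dyadic boxes.
Unbalanced boxes are treated by one Poisson summation. Balanced boxes are
treated by another, followed by Heath-Brown's estimate
\cite[Lemma 9]{HBhybrid} for averages of shifted character sums. The secondary
term appears after the boxes are reassembled.

We use the functional equation to replace $|L|^2$ by a root number times $L^2$.
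This gives the identity
\[
 \CM=\frac{\varphi(d)}{\sqrt q}\re\sum_{n\ne0}
 \frac{\sigma_0(|n|)K(n)}{\sqrt{|n|}}W(n/q)
\]
with a fixed weight $W$. The function $K$ is supported on
$n\equiv b\Mod\delta$, and the secondary main term is the term $n=b$. The other
terms form two Dirichlet series, one for each sign of $n$. Their poles give
$\CD$, and their convexity bound gives the error term. There are no ranges to
separate, and Heath-Brown's estimate is not needed: since $c^2\equiv0\Mod r$,
the complete sum that arises is exactly a classical Kloosterman sum, even in the
setting of Theorem \ref{main2}. The only deep input is Weil's bound for these
sums, which are already among those in Heath-Brown's lemma (take $q=p^2$ and
$d=p$).

Several of the ideas come from earlier work. Closest is the paper of Young
\cite{Y}, who traced $\CA$ and $\CA'$ to a correlation between root numbers and
character values. For odd prime powers he computed the average
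\eqref{rootavg} below, and recovered both terms heuristically from a modified
form of the recipe of \cite{CFKRS}, by keeping only $n=b$. Our argument turns
that explanation into a proof. For the full family of prime modulus, the passage
from $|L|^2$ to $L^2$ is used by Khan \cite{Kh} and by Bainbridge, Khan and
Tang \cite{BKT}; see also Bettin \cite{B}. When $q\mid d^2$, our sum is a sum of
the divisor function over an arithmetic progression, and the use of Weil's bound
for that problem goes back to Selberg (unpublished) and Hooley \cite{Ho}.

\section{Preliminaries}

Apart from the classical facts in Section \ref{standard}, we assume only the
basic theory of Dirichlet $L$-functions and standard complex analysis.

\subsection{Standard Bounds \& Evaluations}\label{standard}

A star restricts a sum to invertible classes, and $\overline m$ is the inverse
of $m$. Weil's bound \cite[Corollary 11.12]{IK} states that, for any modulus
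$r\geq 1$ and any integers $h,k$,
\begin{equation}\label{weil}
 S(h,k;r)=\sumstar_{m\Mod r}e_r(hm+k\overline m)\quad\text{satisfies}\quad
 |S(h,k;r)|\le\sigma_0(r)(h,k,r)^{1/2}r^{1/2}.
\end{equation}
For odd $Q\ge1$ and $(B,Q)=1$, Gauss's formula \cite[(3.38)]{IK} gives
\begin{equation}\label{gauss}
 \sum_{u\Mod Q}e_Q(Au+Bu^2)
 =\varepsilon_Q\sqrt Q\,\Big(\frac BQ\Big)e_Q(-\overline{4B}A^2),
\end{equation}
where $\varepsilon_Q$ is $1$ or $i$ according as $Q\equiv1$ or $3\Mod4$.

Let $\zeta(s,\alpha)$, $0<\alpha\le1$, be the Hurwitz zeta function
\cite[Chapter 12]{Ap}. The difference $\zeta(s,\alpha)-1/(s-1)$ is entire and
has polynomial growth in vertical strips. With principal branches, Hurwitz's
formula is
\begin{equation}\label{hurwitz}
 \zeta(s,\alpha)=\Gamma(1-s)\sum_{h\ne0}(2\pi ih)^{s-1}e(h\alpha)
 \qquad(\re s<0).
\end{equation}
Finally, put $\gamma(s)=\pi^{-s/2}\Gamma(s/2)$. The Mellin transform of the
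cosine is
\begin{equation}\label{cos}
 \lim_{X\to\infty}\int_0^X2\cos(2\pi x)x^{z-1}dx
 =\frac{2\Gamma(z)\cos(\pi z/2)}{(2\pi)^z}=\frac{\gamma(z)}{\gamma(1-z)}
 \qquad(0<\re z<1).
\end{equation}

\subsection{Postnikov}

The case of Postnikov's formula that we need can be checked directly.

\begin{lemma}\label{postnikov}
Exactly one class $a\Mod r$ satisfies \eqref{a}, and it is coprime to $r$.
\end{lemma}

\begin{proof}
The classes $1+dx$, with $x$ modulo $r$, form a subgroup $U$ of
$(\BZ/q\BZ)^*$ of order $r$. Define $\ell:U\to\BZ/r\BZ$ by
$\ell(1+dx)=x-cx^2$. By \eqref{c},
\[
 \ell\big((1+dx)(1+dy)\big)=x+y+dxy-c(x+y)^2=\ell(1+dx)+\ell(1+dy).
\]
The image of $\ell$ contains $1-c$, which is a unit with inverse $1+c$. So
$\ell$ is an isomorphism, and $\psi|_U=e_r(a\ell(\cdot))$ for a unique $a$. If a
prime $p$ divided $(a,r)$, then \eqref{a} with $x=yr/p$ would give
$\psi(1+yq/p)=1$ for all $y$, contrary to primitivity.
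\end{proof}

\subsection{The Character Sum}

\begin{lemma}\label{Klemma}
The function $K$ has the following properties.
\begin{enumerate}
\item $|K(n)|=\sqrt{r\delta}$ if $n\equiv a\Mod\delta$, and $K(n)=0$ otherwise.
In particular, $K(n)=0$ unless $(n,r)=1$.
\item $\sum_{n\Mod r}K(n)=r$.
\item For all integers $h$ and $k$,
\[
 \widehat K(h,k):=\sum_{m,n\Mod r}K(mn)e_r(hm+kn)=r\,e_r(chk)\,S(h,ak;r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the square and using $2c\equiv d\Mod r$, we find
\[
 |K(n)|^2=\sum_{v\Mod r}e_r\big((n-a)v+acv^2\big)\sum_{u\Mod r}e_r(aduv).
\]
The inner sum vanishes unless $v=wr/\delta$ for an integer $w$, and then
$r\mid cv$. Thus $|K(n)|^2=r\sum_{w\Mod\delta}e_\delta((n-a)w)$, which is (1).
Part (2) holds because summing \eqref{K} over $n$ leaves only $u=0$.

In (3), part (1) restricts $m$ to units. After inserting \eqref{K}, the sum over
$n$ forces $u\equiv-k\overline m\Mod r$, so
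\[
 \widehat K(h,k)=r\sumstar_{m\Mod r}
 e_r\big(hm+ak(\overline m+ck\overline m^{\,2})\big).
\]
Since $c^2\equiv0\Mod r$, we have
\[
 (m-ck)(\overline m+ck\overline m^{\,2})\equiv1\Mod r.
\]
Hence $m\mapsto m'=m-ck$ permutes the units, and the phase equals
$chk+hm'+ak\overline{m'}$.
\end{proof}

\subsection{Analytic Lemmas}

For $x>0$ and $\re s>0$, define
\[
 V(x)=\frac1{2\pi i}\int_{(1)}\frac{\gamma(1/2+z)^2}{\gamma(1/2)^2}
 x^{-z}\frac{dz}z,\qquad W(\pm x)=e(\pm x)V(x),
\]
\[
 \widetilde W_\pm(s)=\int_0^\infty W(\pm x)x^{s-1}dx,\qquad
 \Phi(s)=\widetilde W_+(s)+\widetilde W_-(s).
\]
Moving the contour to $\re z=-1/4$, or far to the right, shows that
\begin{equation}\label{Wbounds}
 W(x)=1+O(|x|^{1/4}),\qquad
 \Big(x\frac d{dx}\Big)^jW(x)\ll_{j,A}(1+|x|)^{-A}\qquad(j,A\ge0).
\end{equation}
So $\widetilde W_\pm(s)$ is holomorphic for $\re s>0$. By partial integration,
it is $O_{j,\eta}(|s|^{-j})$ for $0<\eta\le\re s\le1$.

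\begin{lemma}\label{Phi}
We have $\Phi(1/2)=\frac12$ and
$\Phi'(1/2)=\frac12\big(\frac{\Gamma'}{\Gamma}(1/4)-\log\pi\big)$.
\end{lemma}

\begin{proof}
Let $|s-1/2|<1/8$. In $\Phi(s)=\int_0^\infty2\cos(2\pi x)V(x)x^{s-1}dx$, write
$V$ as an integral over $\re z=1/4$ and apply \eqref{cos}. This gives
\[
 \Phi(s)=\frac1{2\pi i}\int_{(1/4)}\frac{\gamma(1/2+z)^2}{\gamma(1/2)^2}
 \frac{\gamma(s-z)}{\gamma(1-s+z)}\frac{dz}z.
\]
Dominated convergence justifies the interchange, since one partial integration
on $[1,X]$ gives $\int_0^X\cos(2\pi x)x^{s-z-1}dx\ll1+|z|$ uniformly in
$X\ge1$. Therefore $\Phi(1/2)$ and $\Phi'(1/2)$ both have the form
$\frac1{2\pi i}\int_{(1/4)}g(z)\,dz/z$, with $g(z)$ respectively equal to
\[
 \frac{\gamma(\frac12+z)\gamma(\frac12-z)}{\gamma(\frac12)^2}
 \qquad\text{and}\qquad
 \frac{\gamma(\frac12+z)\gamma'(\frac12-z)+\gamma'(\frac12+z)\gamma(\frac12-z)}
 {\gamma(\frac12)^2}.
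\]
Each $g$ is even, and is holomorphic with exponential decay in
$|\re z|\le1/4$. Moving to $\re z=-1/4$ and replacing $z$ by $-z$ shows that the
integral is $g(0)/2$. (A similar symmetry is used in \cite[Section 3.5]{GY}.)
The two values are $\frac12$ and $\frac{\gamma'}{\gamma}(1/2)$, as claimed.
\end{proof}

\begin{lemma}\label{identity}
We have
\begin{equation}\label{M}
 \CM=\frac{\varphi(d)}{\sqrt q}\re\sum_{n\ne0}
 \frac{\sigma_0(|n|)K(n)}{\sqrt{|n|}}W(n/q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be even modulo $d$. Then $\xi=\chi\psi$ is even, and it is primitive
modulo $q$ because $d\mid q/p$ for each prime $p\mid q$. The entire function
$\Lambda(s,\xi)=q^{s/2}\gamma(s)L(s,\xi)$ satisfies
$\Lambda(1-s,\overline\xi)=q^{-1/2}\tau(\overline\xi)\Lambda(s,\xi)$, where
$\tau$ is the Gauss sum. Hence
\[
 f(z):=\frac{\Lambda(\frac12+z,\xi)\Lambda(\frac12-z,\overline\xi)}
 {\sqrt q\,\gamma(\frac12)^2}
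 =\frac{\tau(\overline\xi)}{\sqrt q}\,q^z\,
 \frac{\gamma(\frac12+z)^2}{\gamma(\frac12)^2}L(\tfrac12+z,\xi)^2.
\]
The first expression shows that $f(0)=|L(1/2,\xi)|^2$ and
$f(-\overline z)=\overline{f(z)}$. Applying the residue theorem to $f(z)/z$
between the lines $\re z=\pm1$, we obtain
\[
 |L(1/2,\xi)|^2=2\re\frac1{2\pi i}\int_{(1)}f(z)\frac{dz}z
 =\frac2{\sqrt q}\re\sum_{n\ge1}
 \frac{\sigma_0(n)\,\tau(\overline\xi)\xi(n)}{\sqrt n}V(n/q).
\]
By primitivity,
$\tau(\overline\xi)\xi(n)=\sum_{x\Mod q}\overline\xi(x)e_q(nx)$ for every $n$.
The sum over even $\chi$ selects $x=\pm(1+du)$, so
\begin{equation}\label{rootavg}
 \sum_{\substack{\chi\Mod d\\ \chi\text{ even}}}
 \tau(\overline{\chi\psi})\,\chi\psi(n)
 =\frac{\varphi(d)}2\sum_\pm e_q(\pm n)K(\pm n).
\end{equation}
The last two displays give \eqref{M}.
\end{proof}

\section{Proof of Theorem \ref{main3}}

Fix $0<\eta<1/4$. Implied constants in this section depend only on $\eta$. Note
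that the factor $\varphi(d)/\sqrt q$ in \eqref{M} is at most $\sqrt q/r$.

\subsection{Secondary Term}

By \eqref{Wbounds} and the bounds $|K(b)|\le r$ and
$\sigma_0(|b|)\ll|b|^{1/4}$, the term $n=b$ contributes to \eqref{M} the amount
\begin{equation}\label{secondary}
 \frac{\varphi(d)}{\sqrt q}\frac{\sigma_0(|b|)}{\sqrt{|b|}}\re K(b)+O(q^{1/4}).
\end{equation}
This error is admissible, since $q^{1/4}\le\delta^{-1/4}q^{1/2}$.

\subsection{Remaining Terms via Convexity}

Let $\chi_0$ be the principal character modulo $q$. For $\re s>1$, put
\[
 Z_\pm(s)=\sum_{\substack{n\ge1\\ \pm n\ne b}}\frac{\sigma_0(n)K(\pm n)}{n^s}.
\]

\begin{lemma}\label{Z}
The function $Z_\pm(s)-\frac q{\varphi(q)}L(s,\chi_0)^2$ extends to an entire
function, and
\[
 (s-1)^2Z_\pm(s)\ll|s+2|^4\,r^{1+2\eta}\delta^{-1/4}
 \qquad(1/2\le\re s\le1+\eta).
\]
\end{lemma}

\begin{proof}
For any function $F$ of period $r$, splitting into residue classes gives
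\begin{equation}\label{periodic}
 \sum_{n\ge1}\frac{\sigma_0(n)F(n)}{n^s}
 =r^{-2s}\sum_{m,n=1}^rF(mn)\,\zeta(s,m/r)\,\zeta(s,n/r).
\end{equation}
First take $F(n)=K(\pm n)-\frac q{\varphi(q)}\chi_0(n)$. By parts (1) and (2) of
Lemma \ref{Klemma}, $F$ is supported on the units modulo $r$ and has mean zero.
So every row and column of the matrix $(F(mn))$ sums to zero, and we may
subtract $1/(s-1)$ from each Hurwitz zeta function in \eqref{periodic}. This
proves the first claim, and shows that $(s-1)^2Z_\pm(s)$ is entire with
polynomial growth in vertical strips.

On the line $\re s=1+\eta$ we estimate trivially. The nonzero terms of $Z_\pm$
have $\pm n=b+j\delta$ with $j\ne0$, so $n\ge|j|\delta/2$. Thus
\begin{equation}\label{right}
 Z_\pm(s)\ll\sqrt{r\delta}\sum_{j\ge1}(j\delta)^{-1-\eta/2}
 \ll r^{1/2}\delta^{-1/2}.
\end{equation}

On the line $\re s=-\eta$, take $F(n)=K(\pm n)$. By \eqref{hurwitz}, the right
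side of \eqref{periodic} is
\[
 r^{-2s}\,\Gamma(1-s)^2\sum_{h,k\ne0}
 (2\pi ih)^{s-1}(2\pi ik)^{s-1}\widehat K(h,\pm k).
\]
It differs from $Z_\pm(s)$ by at most the term with $\pm n=b$, which is
$O(r^{1+2\eta})$. Stirling's formula gives
$\Gamma(1-s)(2\pi ih)^{s-1}\ll|s+2|\,|h|^{-1-\eta}$. Hence, by
Lemma \ref{Klemma}(3) and \eqref{weil},
\begin{equation}\label{left}
 Z_\pm(s)\ll|s+2|^2r^{3/2+2\eta}\sigma_0(r)
 \sum_{h,k\ge1}\frac{(h,r)^{1/2}}{(hk)^{1+\eta}}
 \ll|s+2|^2r^{3/2+4\eta},
\end{equation}
the double sum being $O(\sigma_0(r))$ on sorting $h$ by $(h,r)$.

Now apply the Phragm\'en--Lindel\"of principle to
$(s-1)^2(s+2)^{-4}Z_\pm(s)$ in the strip $-\eta\le\re s\le1+\eta$. By
\eqref{right} and \eqref{left}, on the middle line $\re s=1/2$ this function is
\[
 \ll\big(r^{1/2}\delta^{-1/2}\cdot r^{3/2+4\eta}\big)^{1/2}
 =r^{1+2\eta}\delta^{-1/4}.
\]
The same bound holds in the right half of the strip, because the bound on the
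right edge is the smaller of the two.
\end{proof}

\subsection{Diagonal Term}

By Mellin inversion, the terms $n\ne b$ contribute to \eqref{M} the real part of
\[
 \frac{\varphi(d)}{\sqrt q}\sum_\pm\frac1{2\pi i}\int_{(1/2+\eta)}
 \widetilde W_\pm(s)\,q^sZ_\pm(1/2+s)\,ds.
\]
Move the contour to $\re s=\eta$. By Lemma \ref{Z} and the decay of
$\widetilde W_\pm$, the new line contributes
\[
 \ll\frac{\sqrt q}r\,q^\eta\,r^{1+2\eta}\delta^{-1/4}
 \le\delta^{-1/4}q^{1/2+3\eta}.
\]
The only pole crossed is at $s=1/2$. In computing its residue, Lemma \ref{Z}
lets us replace $Z_\pm$ by $\frac q{\varphi(q)}L(\cdot,\chi_0)^2$. Since
\[
 L(1+z,\chi_0)=\zeta(1+z)\prod_{p\mid q}(1-p^{-1-z})
 =\frac{\varphi(q)}q\Big(\frac1z+\gamma_0+\theta(q)+\cdots\Big),
\]
the pole contributes
\[
 \varphi(d)\frac{\varphi(q)}q
 \Big(\Phi(1/2)\big(\log q+2\gamma_0+2\theta(q)\big)+\Phi'(1/2)\Big).
\]
By Lemma \ref{Phi}, this equals $\CD$. Adding \eqref{secondary} and taking
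$\eta\le\varepsilon/3$ proves Theorem \ref{main3}. \qed

\section{Proofs of the Remaining Theorems}

It remains only to evaluate $K(b)$.

\subsection{Proof of Theorem \ref{main1}}

Here $c=0$ and $\delta=r$, so we may take $b=a$. Then $K(b)=r=q/d$ by \eqref{K},
and the secondary term in Theorem \ref{main3} is $\CA$. The error term is as
stated because $r^{-1/4}q^{1/2}=(dq)^{1/4}$. \qed

\subsection{Proof of Theorem \ref{main2}}

Here \eqref{hyp} holds, $\delta=d$, and $c\equiv\overline2d\Mod r$. Put
$Q=q/d^2$. Since $d\mid b-a$, formulas \eqref{K} and \eqref{gauss} give
\[
 K(b)=d\sum_{u\Mod Q}e_Q\Big(\frac{b-a}d\,u+\overline2au^2\Big)
 =\varepsilon_q\sqrt q\,\Big(\frac{2a}q\Big)
 e_q\big(-\overline{2a}(a-b)^2\big).
\]
We have used $\varepsilon_Q=\varepsilon_q$ and $(\frac{2a}Q)=(\frac{2a}q)$,
which hold because $q/Q$ is a square coprime to $2a$. For real $t$, the real
part of $\varepsilon_qe(-t)$ is $\cos2\pi t$ if $q\equiv1\Mod4$, and
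$\sin2\pi t$ if $q\equiv3\Mod4$. So the secondary term in Theorem \ref{main3}
is $\CA'$. \qed

\end{document}
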